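# SUBLINEAR REGULARIZATION IN KERNEL LEARNING: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

We give a short proof of the exact oracle inequality of Mendelson and Neeman for least squares in a reproducing kernel Hilbert space (RKHS), in which the regularization term grows sublinearly in the norm. The proof combines a comparison with a midpoint and a bound on sample covariance matrices. It gives explicit constants and saves logarithmic factors.

**1. Introduction.** Let $(X,Y)$ be a random pair in $\Omega\times\mathbb R$, where $X$ has law $\mu$ and $Y$ is bounded, and let $(X_i,Y_i)_{i=1}^n$ be independent copies of it. Write $P$ for integration with respect to the law of $(X,Y)$, $P_n$ for the average over the sample, and $\ell_f=(f(X)-Y)^2$. Given an RKHS $H$ and a nondecreasing function $w$, the regularized learning algorithm returns a function $\hat f\in H$ that minimizes

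$$P_n\ell_f+w(\|f\|_H).\tag{1.1}$$

One would like to take $w$ as small as possible while keeping the risk $P\ell_{\hat f}$ close to the best risk available in $H$.

Mendelson and Neeman [10] showed that if the eigenvalues of the kernel decay like $j^{-1/p}$ and its eigenfunctions are uniformly bounded, then one may take $w(r)$ of order $r^{2p/(1+p)}n^{-1/(1+p)}$, up to logarithms. This term is not convex. Moreover, their inequality is *exact*: the risk of the competing function appears with coefficient one, and nothing is assumed about $\mathbb E(Y|X)$.

The proof in [10] estimates the localized excess loss class of each ball of $H$ by generic chaining, dual Sudakov estimates, peeling and Talagrand's concentration inequality. A model selection theorem then combines the balls. This leaves an unwanted term $r^2/n$, which is removed by decomposing $H$ into $L_\infty$-shells.

The closest subsequent work is that of Steinwart, Hush and Scovel [17]. They obtain optimal rates for the terms $\lambda\|f\|_H^q$ with $q\ge1$, but their estimator is clipped and their oracle inequality is not exact. Powers $q\geq 1$ are also covered by the general framework of [15]. For $q=2$, the estimator has a closed form and can be analyzed by operator methods [3–5, 7, 11]. These results do not yield the theorem of [10], and we know of no other proof of it.

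Our proof has two steps. First, we compare $\hat f$ both with a competitor $f$ and with the midpoint of $f$ and $\hat f$. This improves the usual inequality for a minimizer by a multiple of $P_n(\hat f-f)^2$, and it requires only that $w$ be monotone. The gain is an *offset* in the sense of Liang, Rakhlin and Sridharan [8].

Second, we make $Y$ an additional coordinate of the feature vector, as is customary in sketching for least squares [14], and rescale the other coordinates as in the analysis of ridge regression [4, 7]. Differences of losses then become bilinear forms, so one covariance bound controls all of them. The devices are familiar; our contribution is to show that, together, they replace all of the machinery listed above.

We now state the results. Let $K$ be a continuous, symmetric, positive definite kernel on a compact Hausdorff space $\Omega$, and let $H$ be its RKHS. Denote by $\lambda_1\ge\lambda_2\ge\cdots$ the nonzero eigenvalues of its integral operator $T_K$ on $L_2(\mu)$, and by $(\varphi_j)$ the corresponding orthonormal eigenfunctions. Logarithms are natural.

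**ASSUMPTION.** The kernel is bounded by $1$ on the diagonal and, for some $0<p<1$ and $A<\infty$,

$$L:=\|(\lambda_j)\|_{p,\infty}=\sup_j j^{1/p}\lambda_j<\infty,\qquad \sup_j\|\varphi_j\|_\infty\le A.$$

**THEOREM A** [10]. *Under the Assumption, there are absolute constants $\kappa_1,\kappa_2$, constants $c_1,c_2,c_3$ depending only on $A,p,L$, a constant $c_Y$ depending only on $\|Y\|_\infty$, and a constant $N$ depending only on $\|Y\|_\infty$ and $p$, with the following property. Put*

$$\tilde V(f,u)=c_3\bigl(1+u+c_Y\log n+\log\log(\|f\|_H+e)\bigr)\left(\frac{(\|f\|_H+1)^p\log n}{\sqrt n}\right)^{2/(1+p)}.$$

*Let $n\ge N$ and $c_1\log\log n\le u\le c_2(\log n)^{2/(1-p)}$. Then, outside an event of probability at most $e^{-u/2}$, all minimizers $\hat f\in H$ of $P_n\ell_f+\kappa_1\tilde V(f,u)$ satisfy*

$$P\ell_{\hat f}\le\inf_{f\in H}\bigl(P\ell_f+\kappa_2\tilde V(f,u)\bigr).$$

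We deduce Theorem A from a more general statement. Throughout,

$$\kappa_0=6400,\qquad D=\frac{A^2L^p}{1-p}.$$

**THEOREM B.** *Suppose that the Assumption holds. Let $n\ge1$, $u>0$ and $x=u+2\log(2n)$, and let $M>0$ satisfy $M\ge\|Y\|_\infty$. Let $w:[0,\infty)\to[0,\infty)$ be nondecreasing, with $w(0)\le M^2$ and*

$$w(r)\ge\kappa_0\max\left\{\frac{M^2x}{n},\ \Bigl(\frac{DM^2x\,r^{2p}}{n}\Bigr)^{1/(1+p)}\right\}\qquad\text{for all } r\ge0.\tag{1.2}$$

*Then, with probability at least $1-e^{-u}$, every minimizer $\hat f\in H$ of (1.1) satisfies*

$$P\ell_{\hat f}\le\inf_{f\in H}\bigl(P\ell_f+2w(\|f\|_H)\bigr).$$

Thus the factor $(u+\log n)(\log n)^{2/(1+p)}$ in Theorem A may be reduced to $(u+\log n)^{1/(1+p)}$. The only results we use without proof are Mercer's theorem and the Golden–Thompson inequality.

**2. Preliminaries.** We write $\|f\|_2$ for the norm in $L_2(\mu)$ and $|v|$ for the norm in $\ell_2$. Mercer's theorem (see, e.g., [18]) is used in the following form. There is a $\mu$-null set outside which every $f\in H$ has a pointwise expansion

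$$f=\sum_j a_j\varphi_j,\qquad\text{where}\quad \sum_j a_j^2=\|f\|_2^2,\quad \sum_j\frac{a_j^2}{\lambda_j}\le\|f\|_H^2.\tag{2.1}$$

Almost surely, the sample avoids this set and $\max_i|Y_i|\le\|Y\|_\infty$. We assume both from now on.

Our probabilistic tool is a version of Rudelson's inequality [13]; a statement of the same kind is [12, Lemma 1]. Its short proof is included in the Appendix.

**THEOREM 2.1.** *Let $\psi=\psi(X,Y)$ be a random vector in $\ell_2$ such that $|\psi|^2\le b$ almost surely and $P\langle\psi,v\rangle^2\le|v|^2$ for all $v$. If $1\le x\le n/b$, then, with probability at least $1-4be^{-x}$,*

$$\bigl|(P-P_n)\bigl(\langle\psi,v\rangle\langle\psi,v'\rangle\bigr)\bigr|\le2\sqrt{\frac{bx}{n}}\,|v|\,|v'|\qquad\text{for all }v,v'\in\ell_2.$$

2.1. *From minimality to an offset inequality.* The following lemma is deterministic.

**LEMMA 2.2.** *Let $w$ be nonnegative and nondecreasing, and let $\hat f$ minimize (1.1). Then, for every $f\in H$,*

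$$P_n\Bigl(\ell_{\hat f}-\ell_f+\tfrac14(\hat f-f)^2\Bigr)\le\tfrac32w(\|f\|_H)-\tfrac12w(\|\hat f\|_H).$$

PROOF. Comparing $\hat f$ with $f$ gives

$$P_n(\ell_{\hat f}-\ell_f)\le w(\|f\|_H)-w(\|\hat f\|_H).\tag{2.2}$$

The norm of $h=(f+\hat f)/2$ is at most the larger of $\|f\|_H$ and $\|\hat f\|_H$, so $w(\|h\|_H)\le w(\|f\|_H)+w(\|\hat f\|_H)$. Since $\ell_h=\frac12(\ell_f+\ell_{\hat f})-\frac14(\hat f-f)^2$, comparing $\hat f$ with $h$ gives

$$\tfrac12P_n(\ell_{\hat f}-\ell_f)+\tfrac14P_n(\hat f-f)^2=P_n(\ell_{\hat f}-\ell_h)\le w(\|f\|_H).$$

Add one half of (2.2). □

**3. Regularization in kernel classes.** In this section we prove Theorem B. Replacing $Y$ by $Y/M$, each $f$ by $f/M$, and $w(r)$ by $w(Mr)/M^2$, we may assume that $M=1$. In particular, $|Y|\le1$.

3.1. *Products of linear functionals.* For an integer $k\ge1$, a real number $c$ and $f\in H$, define $t_k$ and $Q_k(c,f)\ge0$ by

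$$t_k=(D/k)^{1/p},\qquad Q_k(c,f)^2=c^2+\|f\|_2^2+t_k\|f\|_H^2.$$

One should think of $k$ as the effective dimension of $H$ at scale $t_k$.

**LEMMA 3.1.** *With probability at least $1-e^{-u}$, for all integers $1\le k\le n/x$, all $c,c'\in\mathbb R$ and all $f,f'\in H$,*

$$\bigl|(P-P_n)\bigl((cY+f)(c'Y+f')\bigr)\bigr|\le4\sqrt{\frac{kx}{n}}\;Q_k(c,f)\,Q_k(c',f').$$

PROOF. For every $t>0$, almost surely,

$$\sum_j\frac{\lambda_j\varphi_j(X)^2}{\lambda_j+t}\le A^2\int_0^\infty\min\Bigl\{1,\frac Lt z^{-1/p}\Bigr\}\,dz=Dt^{-p}.\tag{3.1}$$

Fix $k$, let $\beta_j=\sqrt{\lambda_j/(\lambda_j+t_k)}\le1$, and set

$$\psi=2^{-1/2}\bigl(Y,\ \beta_1\varphi_1(X),\ \beta_2\varphi_2(X),\ \dots\bigr).$$

By (3.1), $|\psi|^2\le(1+k)/2\le k$. By orthonormality, for $v=(v_0,v_1,\dots)\in\ell_2$,

$$P\langle\psi,v\rangle^2\le v_0^2PY^2+\sum_{j\ge1}\beta_j^2v_j^2\le|v|^2.$$

If $f$ has the expansion (2.1), then $cY+f(X)=\langle\psi,v\rangle$ for $v=\sqrt2\,(c,a_1/\beta_1,a_2/\beta_2,\dots)$, and

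$$|v|^2=2c^2+2\sum_ja_j^2\Bigl(1+\frac{t_k}{\lambda_j}\Bigr)\le2Q_k(c,f)^2.$$

Since $x\ge1$, Theorem 2.1 with $b=k$ proves the claim for this $k$, except with probability $4ke^{-x}$. Summing over $k\le n/x\le n$ gives a total probability of at most $4n^2e^{-x}=e^{-u}$. □

3.2. *The oracle inequality.* It remains to apply Lemma 3.1 in the dimension that the regularization term can pay for.

PROOF OF THEOREM B. Work on the event of Lemma 3.1, and let $\hat f$ be a minimizer. Comparison with $0$ gives $w(\|\hat f\|_H)\le P_nY^2+w(0)\le2$.

The infimum in the theorem may be restricted to those $f$ for which $P\ell_f+2w(\|f\|_H)\le PY^2+2w(0)$. Fix such an $f$. Then $w(\|f\|_H)\le2$ and $P\ell_f\le1$, and the latter implies $\|f\|_2\le2$. Set

$$g=\hat f-f,\qquad R=\max\{\|f\|_H,\|\hat f\|_H\},\qquad s=\frac{w(R)}{\kappa_0},\qquad k=\Bigl\lceil\frac{sn}{x}\Bigr\rceil.$$

By (1.2) and the preceding bounds, $x/n\le s\le1/3200$ and $DxR^{2p}/n\le s^{1+p}$. Hence

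$$\frac{kx}{n}\le2s\le1,\qquad t_kR^2\le\Bigl(\frac{DxR^{2p}}{ns}\Bigr)^{1/p}\le s.$$

Thus Lemma 3.1 applies to this $k$, and its factor $4\sqrt{kx/n}$ is at most $\eta:=4\sqrt{2s}\le1/10$. Writing $q=Q_k(0,g)$ and using $\|g\|_H\le2R$, we also have

$$q^2\le\|g\|_2^2+4s,\qquad Q_k(-1,f)^2\le1+4+s\le9.$$

The function that appears in Lemma 2.2 is

$$F:=\ell_{\hat f}-\ell_f+\tfrac14g^2=\tfrac54g^2+2g(f-Y).$$

Apply Lemma 3.1 to the two products on the right. Since $\frac54\eta\le\frac18$, $6\eta q\le\frac18q^2+72\eta^2$ and $\eta^2=32s$,

$$(P-P_n)F\le\tfrac54\eta q^2+6\eta q\le\tfrac14q^2+72\eta^2\le\tfrac14\|g\|_2^2+2305s.$$

Moreover, $2305s\le\frac12w(R)\le\frac12w(\|f\|_H)+\frac12w(\|\hat f\|_H)$. Adding the bound on $P_nF$ from Lemma 2.2, we obtain

$$P\ell_{\hat f}-P\ell_f+\tfrac14\|g\|_2^2=PF\le\tfrac14\|g\|_2^2+2w(\|f\|_H).$$

Cancel $\frac14\|g\|_2^2$ and take the infimum over $f$. □

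REMARK 3.2. The Assumption entered only through (3.1), which is a bound on the statistical leverage of the kind used in [7]. Theorem B therefore holds for any $D$ such that, for every $t>0$, the sum in (3.1) is almost surely at most $Dt^{-p}$.

**4. Recovering the original regularization term.** We now check that $\tilde V$ satisfies the hypotheses of Theorem B.

PROOF OF THEOREM A. Take

$$\kappa_1=1,\qquad\kappa_2=2,\qquad c_1=c_2=c_Y=1,\qquad c_3=\max\bigl\{1,(2\kappa_0^2D)^{1/p}\bigr\}.$$

Put $\delta=(n^{-1}\log^2n)^{1/(1+p)}$. Choose $N\ge3$, depending only on $\|Y\|_\infty$ and $p$, so that for all $n\ge N$,

$$\log n\ge\|Y\|_\infty,\qquad 2\kappa_0\delta^p\le1,\qquad\bigl(1+(\log n)^{2/(1-p)}+\log n\bigr)\delta\le1.$$

Let $n\ge N$ and $0<u\le(\log n)^{2/(1-p)}$, a range that contains the one in the theorem. Set $y=1+u+\log n$ and $M^2=c_3\log^2n$, and define $w$ by $w(\|f\|_H)=\tilde V(f,u)$, that is,

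$$w(r)=c_3\bigl(y+\log\log(r+e)\bigr)\,\delta\,(1+r)^{2p/(1+p)}.$$

Then $w$ is increasing, $M\ge\|Y\|_\infty$, and $w(0)=c_3y\delta\le c_3\le M^2$. Since $x\le2y$, we have $M^2x/n\le2c_3y\delta^{1+p}$. The choice of $N$ gives

$$\kappa_0\frac{M^2x}{n}\le c_3y\delta\le w(r).$$

Since $(c_3y)^p\ge2\kappa_0^{1+p}D$, we also have

$$\kappa_0\Bigl(\frac{DM^2x\,r^{2p}}{n}\Bigr)^{1/(1+p)}\le\kappa_0(2Dc_3y)^{1/(1+p)}\,\delta\, r^{2p/(1+p)}\le c_3y\,\delta\, r^{2p/(1+p)}\le w(r).$$

Thus (1.2) holds, and Theorem B gives the conclusion with probability at least $1-e^{-u}\ge1-e^{-u/2}$. □

We close with the resulting error rate. Suppose that $\mathbb E(Y|X)$ lies in the range of $T_K^\sigma$ for some $0<\sigma<1/2$. By [16], the approximation error of the ball of radius $r$ is $O(r^{-4\sigma/(1-2\sigma)})$. For fixed $u$ and large $n$, we may take $w$ to be the right-hand side of (1.2). Optimizing over $r$ gives

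$$P\ell_{\hat f}-\inf_{f\in H}P\ell_f=O\Bigl(\bigl(n^{-1}\log n\bigr)^{2\sigma/(p+2\sigma)}\Bigr),$$

which is the rate of [10] with a smaller logarithmic factor.

## APPENDIX: THE COVARIANCE BOUND

We follow the method of Ahlswede and Winter [1]. The use of $e^z-1-z$ to remove the ambient dimension comes from Hsu, Kakade and Zhang [6], and a similarly shifted trace appears in [9]. We need the Golden–Thompson inequality [2, Section IX.3]: for real symmetric matrices $S$ and $Z$ of the same size, $\operatorname{tr}e^{S+Z}\le\operatorname{tr}(e^Se^Z)$. Below, $\preceq$ is the positive semidefinite order.

PROOF OF THEOREM 2.1. Suppose first that $\psi$ takes values in $\mathbb R^m$. Let $\psi_i=\psi(X_i,Y_i)$ and $\Sigma=\mathbb E\psi\psi^{\mathsf T}$, so that $0\preceq\Sigma\preceq I$ and $\operatorname{tr}\Sigma\le b$. For either choice of sign, put

$$\theta=\pm\sqrt{\frac{x}{bn}},\qquad Z_i=\theta(\psi_i\psi_i^{\mathsf T}-\Sigma),\qquad S_j=Z_1+\dots+Z_j,\qquad S_0=0.$$

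Both $\psi_i\psi_i^{\mathsf T}$ and $\Sigma$ lie between $0$ and $bI$, so $\|Z_i\|\le|\theta|b\le1$. Also, $\mathbb EZ_i=0$ and $\mathbb EZ_i^2\preceq\theta^2b\Sigma=(x/n)\Sigma$. Since $e^z\le1+z+z^2$ on $[-1,1]$, it follows that

$$\mathbb Ee^{Z_i}\preceq I+\frac xn\Sigma.$$

Let $G(z)=e^z-1-z\ge0$ and $E_j=\mathbb E\operatorname{tr}G(S_j)$. As $\mathbb ES_j=0$, we have $\mathbb Ee^{S_j}=I+\mathbb EG(S_j)$. The Golden–Thompson inequality and independence now give

$$E_j\le E_{j-1}+\frac xn\operatorname{tr}\bigl(\Sigma\,(I+\mathbb EG(S_{j-1}))\bigr)\le E_{j-1}+\frac xn(b+E_{j-1}).$$

Since $E_0=0$, induction yields $b+E_n\le b(1+x/n)^n\le be^x$.

If $S_n$ has an eigenvalue of at least $2x$, then $\operatorname{tr}G(S_n)\ge G(2x)\ge e^{2x}/2$, because $x\ge1$. By Markov's inequality, this has probability at most $2be^{-x}$. Using both signs of $\theta$, we conclude that, with probability at least $1-4be^{-x}$,

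$$\Bigl\|\frac1n\sum_{i=1}^n\psi_i\psi_i^{\mathsf T}-\Sigma\Bigr\|\le\frac{2x}{n|\theta|}=2\sqrt{\frac{bx}{n}}.$$

In general, apply this to the first $m$ coordinates of $\psi$. The resulting events decrease with $m$, so their intersection also has probability at least $1-4be^{-x}$. On it, the claim holds for finitely supported $v,v'$, and hence for all $v,v'$ by continuity. □
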